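# Non-Gaussian spin transfer outlives the golden-rule time in a perturbed integrable magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the easy-axis Landau–Lifshitz circuit indicate that an integrability-breaking perturbation of strength $\epsilon$ alters both spin diffusion and the statistics of magnetization transfer at times of order $\epsilon^{-2}$. We treat the limit $\epsilon\to0$, $\epsilon^2t\to s$ rigorously, for a broad class of random perturbations that conserve magnetization. We prove that i) the spin structure factor is Gaussian, with a diffusion constant $f(s)>0$ given by an operator formula, and ii) the transfer converges, with all its cumulants, to the nested Gaussian law for every $s$. Its excess kurtosis stays at $3\pi/2-3$. Gaussian statistics can therefore return only at times parametrically longer than $\epsilon^{-2}$.

***Introduction:*** Spin diffusion in integrable easy-axis magnets has unusual fluctuations. At zero magnetization, the transferred spin follows a nested Gaussian, or M-Wright, law [3]. This law has been derived microscopically for single-file systems and strong-coupling limits [4], and hydrodynamically for the XXZ chain [5]. Takasan recently proved diffusive scaling for that chain up to logarithms [6].

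Much less is established once integrability is broken. A jump of the diffusion constant has been reported for XXZ chains [7]. Relaxation of the charges is usually modeled by a golden-rule collision term [8]. For weakly damped Dirac fluids, McCulloch, Vasseur and Gopalakrishnan obtained singular diffusion under the assumption that sound modes displace the whole charge profile rigidly [9].

Wang, Nandy, Kraft, Prosen and Steinigeweg [1] simulated the perturbed Landau–Lifshitz circuit. They found a collapse $D(t)=f(\epsilon^2t)$ and inferred a jump of $D$. They also saw the higher cumulants decay after a time $t^*\sim\epsilon^{-2}$, and read this as a return to Gaussian statistics.

In this Letter we prove the scaling law for random counterparts of their perturbations, and we determine the full counting statistics. On the scale $\epsilon^{-2}$, the perturbation can change the width of the distribution but cannot change its shape. Rigid displacement, Gaussian fluctuations and the collision operator are all derived from the microscopic map. To our knowledge, this is the first limit theorem for spin transfer in a perturbed integrable magnet.

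***Model:*** We use the circuit of Ref. [2] on the infinite lattice. For a unit spin with azimuth $\phi$, put $\mathcal S=e^{i\phi}\sqrt{\sinh\rho(1+S^3)\sinh\rho(1-S^3)}$ and

$$
L(\eta)=\begin{pmatrix}e^{\rho S^3}-\eta^2e^{-\rho S^3}&2\eta\bar{\mathcal S}\\ 2\eta\mathcal S&e^{-\rho S^3}-\eta^2e^{\rho S^3}\end{pmatrix},\qquad L^\pm=L(\eta e^{\mp i\theta/2}).
$$

The determinant of $L$ does not depend on the spin. The gate $\Phi$ satisfies, for all complex $\eta$,

$$
L^+(\mathbf S_2)L^-(\mathbf S_1)=L^-(\mathbf S_2')L^+(\mathbf S_1').\tag{1}
$$

It is invertible, preserves volume and $S_1^3+S_2^3$, and commutes with the flip $(S^1,S^2,S^3)\to(S^1,-S^2,-S^3)$. In the notation of Ref. [1], $|\theta|=2\rho\tau$. We assume $\rho>0$ and $\sin\theta\ne0$, which excludes only the trivial gates.

Group the spins into cells $\omega_x=(\mathbf S_{2x},\mathbf S_{2x+1})$, with magnetization $m_x$. One step $\Psi$ applies the gates inside the cells and then those between cells. One and two primes denote spins after the first and second layer. The current into cell $x$ from the left is $j_x=S'^3_{2x-1}-S''^3_{2x-1}$.

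After each step, every cell independently receives a Poisson number of *kicks*, with mean $\epsilon^2$. A kick is any Markov kernel $K$ on a cell that conserves $m_x$ and is reversible for the uniform measure. Examples are:

- applying $\Phi_\tau^{-1}\Phi_{\tau'}$ or its inverse with equal probability, a random version of Model A in Ref. [1];
- rotating the even spin by a fixed angle of random sign, a random version of Model B;
- resampling the cell at fixed $m_x$.

The choice $K=1$ gives the integrable circuit. The kicks in one step act on observables as $N=e^{-\epsilon^2\mathcal L}$, where $\mathcal L=\sum_x(1-K_x)$. We start from independent uniform spins. This state is stationary, and $\chi=\langle m_x^2\rangle=2/3$. From now on, $\omega_n$ denotes the configuration at time $n$.

***Diffusion Constant:*** We read off the diffusion constant from the profile of $C(x,t)=\langle m_x(\omega_t)m_0(\omega_0)\rangle$. Its value will involve the Hilbert space of extensive observables, with inner product $\langle g,g'\rangle=\sum_x\langle g_x;g'\rangle$. Here $g_x$ is a translate of $g$, and semicolons denote cumulants.

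Let $\mathcal Q$ consist of the observables conserved by $\Psi$ that have finite $\langle Q,\mathcal LQ\rangle$. This quadratic form defines the collision operator $\mathcal A\ge0$ on $\overline{\mathcal Q}$. The End Matter constructs a bounded self-adjoint velocity operator $\mathcal V$ on this space, and a vector $u$ that represents the velocity of the magnetization pattern.

***Full Counting Statistics:*** The transfer is $J(t)=\sum_{n<t}j_0(\omega_n)$. As in Ref. [1], $\kappa_n$ denotes the $n$th cumulant of $J(t)/t^{1/4}$.

*Analytical results.*

**Theorem.** *For every $K$, the function*

$$
f(s)=\frac1s\int_{\mathbb R}\frac{dk}{2\pi}\int_0^s ds'\,(s-s')\,\mathrm{Re}\,\big\langle u,e^{-s'(\mathcal A-ik\mathcal V)}u\big\rangle\tag{2}
$$

*is finite, continuous and strictly positive on $(0,\infty)$. Let $\epsilon\to0$ with $\epsilon^2t\to s\in(0,\infty)$, and let $\xi,\xi'$ be independent standard Gaussians. Put $X=\sqrt{2f(s)}\,\xi$. Then:*

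*i) For every smooth, compactly supported $\varphi$,*

$$
\sum_x\varphi(x/\sqrt t)\,C(x,t)\to\chi\,\langle\varphi(X)\rangle .
$$

*ii) In distribution and with all moments,*

$$
t^{-1/4}J(t)\to\sqrt{\chi|X|}\;\xi'.
$$

The proof rests on a coordinate built from the Lax matrix at small $\eta$. As a function of this coordinate, the integrated magnetization is almost invariant under $\Psi$. Kicks erode it by much less than $t^{1/4}$, so the profile moves rigidly by a random distance. A kinetic limit theorem shows that this distance is Gaussian.

***Results on Diffusion Constant:*** Part i) establishes a scaling law in $\epsilon^2t$ of the kind seen in Ref. [1]. To interpret it, put $\mathcal R=(\lambda+\mathcal A)^{-1/2}$. Taking the Laplace transform of Eq. (2) and integrating over $k$ with the spectral theorem gives

$$
\lambda^2\int_0^\infty e^{-\lambda s}s f(s)\,ds=\tfrac12\big\langle\mathcal Ru,\,|\mathcal R\mathcal V\mathcal R|^{-1}\mathcal Ru\big\rangle .\tag{3}
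$$

For $K=1$, the function $f$ is the constant $D_{\rm int}=\frac12\langle u,|\mathcal V|^{-1}u\rangle$. This has the form known from diffusion by convection [10].

More generally, $f$ is constant whenever $\mathcal A$ commutes with $\mathcal V$. Finite lifetimes alone thus produce no crossover: the collisions must mix different velocities. As an illustration, take two modes with $\mathcal V\propto\sigma^x$, $\mathcal A=\mathrm{diag}(a_1,a_2)$ and $u$ along the first mode. Then Eq. (3) is proportional to $\sqrt{(\lambda+a_2)/(\lambda+a_1)}$, whose limit as $\lambda\to0$ depends only on the ratio of the rates. This recovers the mechanism of Ref. [9].

***Results on Full Counting Statistics:*** Part ii) gives, for every $s$ and $K$,

$$
\kappa_2\to2\chi\sqrt{f(s)/\pi},\qquad
\frac{\kappa_4}{\kappa_2^2}\to\frac{3\pi}2-3,\qquad
\frac{\kappa_6}{\kappa_2^3}\to30-\frac{15\pi}2 .\tag{4}
$$

The ratios $\tilde\kappa_n=\kappa_n^\epsilon/\kappa_n^{\epsilon=0}$ studied in Ref. [1] therefore obey

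$$
\tilde\kappa_n\to\big[f(s)/D_{\rm int}\big]^{n/4},\qquad n=2,4,6 .\tag{5}
$$

All three collapse as functions of $\epsilon^2t$, and they are powers of one function. If $f$ decreases, the higher cumulants fall faster than $\kappa_2$, although the distribution comes no closer to a Gaussian.

Let $t_G$ be the first time after $\epsilon^{-2}$ at which $\kappa_4/\kappa_2^2<1$. Then $\epsilon^2t_G\to\infty$, since a bounded subsequence would contradict Eq. (4).

***Conclusion and Outlook:*** Under weak random kicks, the golden-rule time governs the diffusion constant, while the anomalous statistics survive beyond it. Three questions remain open.

- The theorem does not cover the deterministic Models A and B. For them, Eqs. (4) and (5) are predictions that can be tested on the data of Ref. [1].
- We identify $f$ from the limiting profile and from $\kappa_2$. We do not prove convergence of the Green–Kubo sum, which also depends on the far tails of $C$.
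- We do not evaluate $f$ at large $s$, so we neither prove nor exclude a jump of the diffusion constant.

## End Matter

### Conventions and two moment inequalities

Throughout, $\epsilon^2t\le s_0$ and $p\ge2$. Constants $c,C$ may depend on $\rho,\theta,s_0,p$. The parameter $\Gamma$ is large, and $\Lambda$ stands for any bound of the form $C\Gamma^C$. We write $Ug=g\circ\Psi$.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(t^{-D})$ for every $D$. We write $Z\prec a$ if $|Z|\le t^\alpha a$ w.o.p. for every $\alpha>0$.

Suppose $F$ depends on independent variables, and resampling the $x$th changes $F$ by $\delta_x$ in $L^p$. Burkholder's inequality gives

$$
\|F-\langle F\rangle\|_p\le C\Big(\sum_x\delta_x^2\Big)^{1/2}.\tag{6}
$$

Now let $\delta_x$ be the $L^p$ norm of the change caused by a kick at $x$. Assume these are summable and put $[F]=(\sum_x\delta_x^2)^{1/2}$. If $\Sigma_F$ is the sum of the jumps of $F$ at all kicks up to time $t$, then

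$$
\|\Sigma_F\|_p\le C[F].\tag{7}
$$

To prove this, generate the kicks by unit-rate Poisson clocks, run for a total duration $\epsilon^2t$. Then $\Sigma_F+\int\mathcal LF$ is a martingale. By reversibility, $-\Sigma_F+\int\mathcal LF$ is a martingale for the reversed process. So $\Sigma_F$ is half the difference of two martingales, as in Ref. [11]. For each, stationarity bounds the $L^{p/2}$ norm of the predictable variation by $s_0[F]^2$, and the mean sum of $p$th powers of the jumps by $s_0[F]^p$. Rosenthal's inequality gives Eq. (7).

We also need functions $F(\omega,y)$, where a real variable $y$ is shifted by a function of $\omega$ at each application of $\Psi$. The measure $d\omega\,dy$ is invariant. Integrating the same argument over the initial value of $y$ gives

$$
\int dy\,\|\Sigma_F\|_p^p\le C\int dy\,[F(\cdot,y)]^p .\tag{8}
$$

### Definition of the pattern coordinate

Take $\eta=e^{-\Gamma}$ and rescale $L^\pm$ so that $|\det L^\pm|=1$. Define

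$$
M_x=L^+(\mathbf S_{2x+1})L^-(\mathbf S_{2x}),\qquad W_x=L^+(\mathbf S''_{2x-1})L^-(\mathbf S'_{2x-1})^{-1}.
$$

Applying Eq. (1) to both layers gives

$$
(UM_x)\,W_x=W_{x+1}M_x .\tag{9}
$$

The diagonal entries of $M_x$ and $W_x$ are $e^{\pm\rho m_x}$ and $e^{\mp\rho j_x}$, up to $O(\eta^2)$. The off-diagonal entries are $O(\eta)$.

**Lemma 1.** *There is $n_0\le C\Gamma^2$ such that $\langle\log\|M_{n_0}\cdots M_1e\|\rangle\ge1$ for every unit vector $e$.*

*Proof.* We use subharmonicity [12]. By Jensen's formula, the average of $\log|a+be^{i\phi}|$ over $\phi$ is $\log\max(|a|,|b|)$. Averaging over the relative azimuth in a cell shows that each off-diagonal entry of $M_x$ has mean log-modulus at least $-\Gamma-C$.

Rotating a whole cell preserves its law and changes only the phases of these entries. Average over such rotations. After the first cell, each component of the vector has mean log-modulus at least $-\Gamma-C$. Each later cell adds at least $\rho m_x-C\eta^2$ for the first component, and $-\rho m_x-C\eta^2$ for the second. Choose the component according to the sign of $\sum_{x=2}^nm_x$. The mean log-norm after $n$ cells is then at least $c\sqrt n-\Gamma-C-Cn\eta^2$. ∎

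The logarithm in Lemma 1 is bounded by $Cn_0$. For $\beta=c/n_0^2$, expanding the exponential gives $\langle\|M_{n_0}\cdots M_1e\|^{-\beta}\rangle\le1-\beta/2$. Iteration yields

$$
\langle\|M_R\cdots M_1e\|^{-\beta}\rangle\le Ce^{-R/\Lambda}.
$$

If $|\det M|=1$, the sine of the angle between $Me$ and $Me'$ is at most $(\|Me\|\|Me'\|)^{-1}$. Its moment of order $\beta/2$ therefore obeys the same bound. Hence the direction of $M_{x-1}\cdots M_{x-R}e$ converges to a limit $\psi_x$ that does not depend on $e$. We have $M_x\psi_x\parallel\psi_{x+1}$, and Eq. (9) gives $W_x\psi_x\parallel U\psi_x$.

For $\psi=(\psi^{(1)},\psi^{(2)})$, put

$$
b_1=\log\|(\psi^{(1)},\eta\psi^{(2)})\|,\qquad b_2=\log\|(\eta\psi^{(1)},\psi^{(2)})\|,\qquad b=\tfrac12(b_1+b_2).
$$

The increments of $b_1,b_2$ under $M_x$ and $W_x$ are $O(1)$, because these matrices and their inverses stay bounded after conjugation by $\mathrm{diag}(1,\eta)$ or $\mathrm{diag}(\eta,1)$. The Lyapunov exponent $\gamma=\langle b(M_0\psi_0)-b(\psi_0)\rangle$ is at least $1/n_0$, by Lemma 1. Define

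$$
r_x=\frac{b(M_x\psi_x)-b(\psi_x)}\gamma,\qquad
v_x=\frac{b(\psi_x)-b(W_x\psi_x)}\gamma,\qquad
a_x=\frac{(b_2-b_1)(\psi_x)}{2\rho}.
$$

These are bounded by $\Lambda$ and have Lipschitz constant $e^{C\Gamma}$ in the direction $\psi_x$. Since $\beta\Gamma\le C$, they are *quasilocal*: each lies within $\Lambda e^{-R/\Lambda}$ in $L^p$ of a function of the cells at distance at most $R$ from $x$. Moreover,

$$
Ur_x-r_x=v_x-v_{x+1},\qquad\langle r\rangle=1,\qquad\langle v\rangle=0 .\tag{10}
$$

The first identity follows from Eq. (9). For the last, put $\psi'=L^-(\mathbf S'_{2x-1})^{-1}\psi_x$. Then

$$
\gamma v_x=\big[b(L^-(\mathbf S'_{2x-1})\psi')-b(\psi')\big]-\big[b(L^+(\mathbf S''_{2x-1})\psi')-b(\psi')\big].\tag{11}
$$

The direction of $\psi'$ is the limiting direction of $L^+L^-L^+\cdots$ over the primed spins to the left of $2x-1$. It is also that of $L^-L^+L^-\cdots$ over the double-primed ones. Both families are independent and uniform. Complex conjugation, together with $\phi\to-\phi$, exchanges $L^+$ and $L^-$ and preserves $b$. So the two brackets have equal means.

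Now define $h_x$ and the *pattern coordinate* $B_x$ by

$$
h_0=B_0=0,\qquad h_{x+1}-h_x=m_x,\qquad B_{x+1}-B_x=r_x,
$$

and put $G_x=h_x+a_x$. We interpolate linearly in $x$. Consider the polygon with vertices $(B_x,G_x)$ and the updated polygon with vertices $(UB_x-v_0,\,UG_x-j_0)$. Corresponding edges span a quadrilateral.

**Lemma 2.** *Around each quadrilateral, $\big|\oint\varphi(B)\,G\,dB\big|\le\Lambda\eta\sup|\varphi|$ for every continuous $\varphi$.*

*Proof.* The increments of $\gamma B-\rho G$ and $\gamma B+\rho G$ are those of $b_1-\rho h$ and $b_2+\rho h$, where $h$ changes by $-j_x$ in a time step. All are $O(1)$.

If $|\psi^{(1)}|\ge|\psi^{(2)}|$ at one corner, then $|\psi^{(1)}|\ge c|\psi^{(2)}|$ at all four. The form of $M$ and $W$ then shows that all increments of $b_1-\rho h$ are $O(\eta)$. In the opposite case, the same holds for $b_2+\rho h$. The quadrilateral thus lies in a parallelogram of area at most $\Lambda\eta$, and Stokes' theorem applies. ∎

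A related cancellation between charge and magnetization currents appears for the XXZ chain in Ref. [6].

Finally, define the displacement $Y_t(x)=\sum_{n<t}v_x(\omega_n)$, and write $Y_t=Y_t(0)$. By Eq. (10),

$$
Y_t-Y_t(x)=B_x(\omega_t)-B_x(\omega_0)-\Sigma_{B_x}.
$$

Equations (6) and (7) give the first of the bounds

$$
\|Y_t(x)-Y_t\|_p\le\Lambda\sqrt{|x|},\qquad\|Y_t\|_p\le\Lambda\sqrt t .\tag{12}
$$

For the second, average the first over $1\le x\le t$. By Eq. (6), the spatial average of $v$ has norm at most $\Lambda/\sqrt t$ at each of the $t$ steps.

### Rigid motion of the magnetization profile

**Lemma 3.** *Let $2\log t\le\Gamma\le20\log t$. Then w.o.p., for all $|y|\le t^{3/5}$,*

$$
\big|h_{y+Y_t}(\omega_t)-h_y(\omega_0)-J(t)\big|\le t^{0.21}.
$$

*Proof.* Here $\Lambda\prec1$. Put $\ell=t^{3/5}$ and $\sigma=t^{2/5}$. Let $\varphi_\sigma$ be a fixed smooth probability density rescaled to have support $[-\sigma,\sigma]$. Define

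$$
I(\omega,y)=\int\varphi_\sigma(B-y)\,G\,dB,
$$

where the integral runs along the part $|x|\le4\ell$ of the polygon.

On that part, Eq. (6) gives $|B_x-x|\prec\sqrt\ell\ll\sigma$ and $|h_x-h_{x'}|\prec1+|x-x'|^{1/2}$. By stationarity and a union bound, this holds for all $\omega_n$ and $\Psi\omega_n$ with $n\le t$. For $|y|\le3\ell$ we then have $\int\varphi_\sigma(B-y)\,dB=1$, and only edges within $2\sigma$ of $y$ contribute. Therefore

$$
|I(\omega,y)-h_y|\prec\sqrt\sigma=t^{1/5}.\tag{13}
$$

*Deterministic steps.* Summing Lemma 2 over the strip between the two polygons gives

$$
I(\Psi\omega,y+v_0)-I(\omega,y)=j_0+O(\Lambda\eta\ell/\sigma).\tag{14}
$$

Since $\eta\le t^{-2}$, these errors sum to $o(1)$ over $t$ steps.

*Kicks.* A kick at $x$ leaves $h$ unchanged. By quasilocality, w.o.p. it changes $r_{x'}$ and $a_{x'}$ by less than $t^{-10}$ wherever $|x'-x|>t^\alpha$. Up to negligible errors, it thus alters $O(t^\alpha)$ edges and translates the two remaining parts of the polygon along $B$ by at most $\Lambda t^\alpha$.

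Write $I=h_y+\int\varphi_\sigma(B-y)(G-h_y)\,dB$. On the $O(\sigma)$ contributing edges, $|G-h_y|\prec\sqrt\sigma$. Also $|\varphi_\sigma|\le C/\sigma$ and $|\varphi_\sigma'|\le C/\sigma^2$. So both the altered edges and the translations change $I$ by $\prec\sigma^{-1/2}$.

Kicks at $|x|>5\ell$ have an effect exponentially small in $|x|/\Lambda$. On exceptional events, $I$ is bounded by a power of $t$. Hence, for $|y|\le3\ell$,

$$
[I(\cdot,y)]\le Ct^{\alpha}\sqrt{\ell/\sigma}=Ct^{0.1+\alpha}.
$$

Apply Eq. (8) to $I\,\mathbf 1_{|y|\le3\ell}$, with shift $v_0$ and large $p$. By Markov's inequality, w.o.p. the total change due to kicks is at most $t^{0.11}$, except for a set of initial $y$ of measure less than one.

By Eq. (12), $\max_{n\le t}|Y_n|\prec\sqrt t$, so the cutoff plays no role for $|y|\le2\ell$. Summing Eq. (14) and using Eq. (13) proves the claim for the nonexceptional $y$, with error $\prec t^{1/5}$. Since $h$ is Lipschitz, it extends to all $|y|\le\ell$. ∎

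Lemma 3 needs $\Gamma$ to grow with $t$, whereas the kinetic limit needs $\Gamma$ fixed. The next lemma connects the two.

**Lemma 4.** *For $\Gamma\le4\log t$,*

$$
\|Y_t^{2\Gamma}-Y_t^{\Gamma}\|_p\le Ce^{-\Gamma/400}\sqrt t .
$$

*Proof.* Put $Z=Y^{2\Gamma}-Y^\Gamma$ and $T=\lceil e^{\Gamma/8}\rceil$. Lemma 3 applies at time $T$ to both displacements. Subtracting the two statements gives, w.o.p. in $T$,

$$
|h_{x+Z_T}(\omega_T)-h_x(\omega_T)|\le2T^{0.21}\qquad\text{for all }|x|\le\tfrac12T^{3/5}.
$$

On the other hand, $h(\omega_T)$ is a random walk. For each integer $d$ with $T^{0.45}\le|d|\le T^{0.55}$, this window contains at least $cT^{0.05}$ independent increments over distance $d$. W.o.p., simultaneously for all such $d$, one of them exceeds $c\sqrt{|d|}\gg T^{0.21}$. Since $|Z_T|\prec\sqrt T$ and always $|Z_T|\le\Lambda T$, we conclude that $\|Z_T\|_p\le CT^{0.45}$.

Let $\bar Z_T$ be the average of $Z_T(x)$ over $\ell\ge T$ consecutive cells. Apply Eq. (6), taking as independent variables blocks of $T$ initial cells together with their kicks. Each $Z_T(x)$ depends on $O(1)$ blocks, up to exponentially decaying tails. Thus

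$$
\|\bar Z_T\|_p\le C\sqrt{T/\ell}\;T^{0.45}.\tag{15}
$$

Cut $[0,t]$ into pieces of length $T$. Use Eq. (12) for the remaining piece and for the error of spatial averaging. This gives

$$
\|Z_t\|_p\le\Lambda\sqrt\ell+\Lambda\sqrt T+Ct\,T^{-0.05}/\sqrt\ell .
$$

The choice $\ell=\lceil tT^{-0.05}\rceil$ yields $\Lambda T^{-1/40}\sqrt t$, which proves the lemma. ∎

### Kinetic limit of the displacement

Let $H_x$ be the space of square-integrable functions of the cells $\ge x$ that are orthogonal to all functions of the cells $>x$. These spaces decompose the centered observables orthogonally, and translations identify each of them with $H=H_0$. An observable $g$ therefore has a Fourier transform $\hat g(k)\in H$. For quasilocal observables it is continuous, and $\langle\hat g(0),\hat g'(0)\rangle$ equals the extensive inner product $\langle g,g'\rangle$.

Both $\Psi$ and $\Psi^{-1}$ have range one, so $U$ connects $H_x$ only to $H_{x-1}$, $H_x$ and $H_{x+1}$. Its Fourier transform is thus a unitary trigonometric polynomial,

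$$
U(k)=U(0)\big(1+ikV+O(k^2)\big),
$$

with $V$ bounded and self-adjoint. The kicks preserve each $H_x$, so the one-step Markov operator is $P(k)=U(k)N$.

The objects in the main text can now be defined precisely:

- $\mathcal Q=\{Q\in\mathrm{Dom}\,\mathcal L^{1/2}:U(0)Q=Q\}$, and $\Pi$ is the projection onto $\overline{\mathcal Q}$;
- $\mathcal A$ is the operator of the closed form $\|\mathcal L^{1/2}Q\|^2$ on $\mathcal Q$;
- $\mathcal V=\Pi V\Pi$.

We also put $u_\Gamma=\Pi\hat v(0)$ and $\mathcal L_\epsilon=(1-N^2)/2\epsilon^2$. Note that $\mathcal L_\epsilon$ increases to $\mathcal L$ as $\epsilon\to0$.

**Lemma 5.** *Fix $\lambda>0$, $k\in\mathbb R$ and $g\in H$, and put $z=e^{-\lambda\epsilon^2}$. Then*

$$
F_\epsilon=\epsilon^2\sum_{n\ge0}z^nP(\epsilon^2k)^ng\;\longrightarrow\;F=(\lambda+\mathcal A-ik\mathcal V)^{-1}\Pi g
$$

*in norm, and $\mathcal L_\epsilon^{1/2}F_\epsilon\to\mathcal L^{1/2}F$ in norm.*

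*Proof.* We have $\|F_\epsilon\|\le C_\lambda\|g\|$ and

$$
F_\epsilon-\epsilon^2g=zU(\epsilon^2k)NF_\epsilon .\tag{16}
$$

Taking norms gives, uniformly in $k$,

$$
\lambda\|F_\epsilon\|^2+\|\mathcal L_\epsilon^{1/2}F_\epsilon\|^2=\mathrm{Re}\langle F_\epsilon,g\rangle+o(1).\tag{17}
$$

Hence $(1-N)F_\epsilon\to0$, and then $(1-U(0))F_\epsilon\to0$ by Eq. (16). Any weak limit point $F$ therefore lies in $\mathcal Q$, and along the same subsequence $\mathcal L_\epsilon^{1/2}F_\epsilon\rightharpoonup\mathcal L^{1/2}F$.

Pair Eq. (16) with $Q\in\mathcal Q$, use $U(0)^*Q=Q$, and divide by $\epsilon^2$. Since $(1-N)/\epsilon^2=2(1+N)^{-1}\mathcal L_\epsilon$, the limit is

$$
\lambda\langle Q,F\rangle+\langle\mathcal L^{1/2}Q,\mathcal L^{1/2}F\rangle-ik\langle Q,VF\rangle=\langle Q,g\rangle .
$$

This identifies $F$. Setting $Q=F$, taking real parts and comparing with Eq. (17) shows that the norms converge. Both weak limits are therefore strong. ∎

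Write $f_s[\cdot]$ for the quadratic form on the right of Eq. (2). Its $k$-integrand is nonnegative, because a contraction semigroup has positive-definite matrix elements.

**Lemma 6.** *Fix $\Gamma$. As $\epsilon\to0$ with $\epsilon^2t\to s$, the variable $Y_t/\sqrt t$ converges in law and in variance to a centered Gaussian of variance $2f_s[u_\Gamma]$. The corresponding statement holds for linear combinations over finitely many $\Gamma$.*

*Proof.* We use the corrector method [13]. Let $\varphi$ be a Schwartz probability density with compactly supported Fourier transform. Put

$$
\mathcal F=\epsilon\sum_x\varphi(\epsilon^2x)v_x,\qquad\Theta=\epsilon^2\sum_{n\ge0}z^nP^n\mathcal F .
$$

Then

$$
\epsilon^2\sum_{n\ge0}z^n\mathcal F(\omega_n)=\Theta(\omega_0)+\sum_{n\ge1}z^n\big[\Theta(\omega_n)-P\Theta(\omega_{n-1})\big].\tag{18}
$$

For any centered $\Theta$, the second moment of the right side is at most $C_\lambda(\|\Theta\|^2+\|\mathcal L_\epsilon^{1/2}\Theta\|^2)$.

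Poisson summation gives $\hat{\mathcal F}(\epsilon^2k)=\epsilon^{-1}\hat\varphi(k)\hat v(\epsilon^2k)$. By Lemma 5 and dominated convergence, we may replace $\hat\Theta(\epsilon^2k)$ in this norm by $\epsilon^{-1}\hat\varphi(k)F(k)$, where $F(k)$ is the limit for $g=\hat v(0)$.

Bounded local functions form a core for $\mathcal L^{1/2}$ on $H$. Indeed, conditioning on finitely many cells commutes with $\mathcal L$ and makes it bounded. So, with an arbitrarily small error uniform in $\epsilon$, we may replace $\Theta$ by a finite sum of fields $\epsilon\sum_x\varphi_i(\epsilon^2x)g^i_x$, with $\varphi_i$ Schwartz and $g^i$ bounded and local.

For such a sum, the first term in Eq. (18) obeys the central limit theorem for finitely dependent variables. Given $\omega_{n-1}$, each martingale increment is a sum of centered, finitely dependent terms, each affected by a kick with probability $O(\epsilon^2)$. Its fourth moment is therefore $O(\epsilon^4)$. Its conditional variance is $\epsilon^2$ times an average of bounded local functions over about $\epsilon^{-2}$ cells. By stationarity, this equals $\epsilon^2(\mathrm{const}+o(1))$ in $L^2$.

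The martingale central limit theorem now gives a Gaussian limit independent of the first term. The same argument applies to linear combinations over $\lambda$ and $\Gamma$.

Exponentials span a dense subspace of $L^1(0,\infty)$, and $\|\mathcal F\|_2$ is bounded. We may thus replace the weight $z^n$ by $\mathbf 1_{n<t}$. By Lemma 5, the limiting variance is $2sf_s[u_\Gamma]$ with an extra factor $|\hat\varphi(k)|^2$ in the $k$-integral.

Finally, $\epsilon^2\sum_{n<t}\mathcal F(\omega_n)$ is $\epsilon$ times a weighted average of $Y_t(x)$. By Eq. (12), it differs from $\epsilon Y_t$ in $L^2$ by at most $\Lambda\int\varphi(y)|y|^{1/2}dy+o(1)$. Let $\varphi$ shrink to a point mass. The $k$-integral converges to $2sf_s[u_\Gamma]$ by Fatou's lemma and $|\hat\varphi|\le1$. ∎

From now on $\Gamma=2^i\Gamma_0$, with $\Gamma_0$ large. The projection $\Pi$ is unchanged by time averaging under $U(0)$. Hence Eq. (15), applied without kicks and with $\ell\to\infty$, gives $\|u_{2\Gamma}-u_\Gamma\|\le CT^{-0.05}$. We may therefore define

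$$
u=\lim_{\Gamma\to\infty}u_\Gamma .
$$

Lemmas 4 and 6 give $f_s[u_{2\Gamma}-u_\Gamma]^{1/2}\le Ce^{-\Gamma/400}$. By Fatou's lemma, $f_s[u-u_\Gamma]\to0$. So $f(s)$ is finite and equals $\lim_\Gamma f_s[u_\Gamma]$, locally uniformly in $s$. It is continuous, since $\|Y_t-Y_{t'}\|_2\le\Lambda\sqrt{|t-t'|}$ at fixed $\Gamma$.

### Positivity of the diffusion constant

**Lemma 7.** *The vector $u$ is nonzero. Consequently $f(s)>0$.*

*Proof.* The $k$-integrand in Eq. (2) is continuous and nonnegative, and it is positive at $k=0$ if $u\ne0$. It remains to find a local charge $q$ with $\langle u,q\rangle\ne0$. Kicks play no role in this.

*The charge.* Choose the spectral parameter so that $L^+=L(e^{-\rho})$. Up to constant factors,

$$
L^\pm=\begin{pmatrix}\sinh(\rho(1+S^3)-i\theta_\pm)&\bar{\mathcal S}\\ \mathcal S&\sinh(\rho(1-S^3)-i\theta_\pm)\end{pmatrix},\qquad\theta_+=0,\quad\theta_-=\theta .
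$$

Then $L^-$ is invertible, and $L^+$ has rank one. Its range is spanned by $\psi(\mathbf S)=(w,1)$, with $|w|^2=\sinh\rho(1+S^3)/\sinh\rho(1-S^3)$. Using these matrices, define

$$
q_x=\log\big|(M_x\psi(\mathbf S_{2x-1}))^{(2)}\big|,\qquad j^q_x=-\log\big|(W_x\psi(\mathbf S_{2x-1}))^{(2)}\big| .
$$

Both are local and have all moments. By Eq. (9) they obey a continuity equation, so $q$ defines an element of $\mathcal Q$. The flip exchanges the two vector components. It therefore changes $q$ by a gradient and $j^q$ by a time difference.

Tilt the equilibrium state by $e^{\mu\sum S^3}$. Splitting $W_x$ as in Eq. (11) gives, with independent $\mathbf S$ and $\tilde{\mathbf S}$,

$$
\langle j^q\rangle_\mu=\Big\langle\log\big|(L^-(\mathbf S)\psi(\tilde{\mathbf S}))^{(2)}\big|-\log\big|(L^+(\mathbf S)\psi(\tilde{\mathbf S}))^{(2)}\big|\Big\rangle_\mu .
$$

Put $m=S^3+\tilde S^3$. If $m\le0$, then $|\mathcal Sw(\tilde{\mathbf S})|\le\sinh\rho(1-S^3)$, so Jensen's formula evaluates both azimuthal averages. Given $m$, the variable $1-S^3$ is uniform on $[|m|,2]$. The conditional mean of the integrand is thus

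$$
d(|m|)=\frac1{2-|m|}\int_{|m|}^2\frac12\log\Big(1+\frac{\sin^2\theta}{\sinh^2\rho y}\Big)dy,
$$

which is strictly decreasing in $|m|$. By the flip, $\langle j^q\rangle_\mu$ is even in $\mu$, so the same formula holds for $m>0$. Hence

$$
\partial_\mu^2\langle j^q\rangle_\mu\big|_{\mu=0}=\langle d(|m|);m^2\rangle<0 .
$$

*The overlap.* For quasilocal $g$, define

$$
\mathcal D(g)=\sum_{x,y}\langle g;m_x;q_y\rangle .
$$

The sum converges absolutely. By the conservation laws, $\mathcal D$ is invariant under $U$ as well as under translations.

Summation by parts in the two continuity equations gives the standard symmetry $\langle j,q\rangle_\mu=\langle m,j^q\rangle_\mu=\partial_\mu\langle j^q\rangle_\mu$. Differentiating at $\mu=0$ shows that $\mathcal D(j)<0$.

Return to $\eta=e^{-\Gamma}$, and let $\Omega=\oint G\,dB$ around one quadrilateral. It is quasilocal, and $|\Omega|\le\Lambda\eta$ by Lemma 2. A function $g$ of range $R$ satisfies $|\mathcal D(g)|\le CR^2\|g\|_2$. Decomposing $\Omega$ by range gives $\mathcal D(\Omega)\to0$ as $\Gamma\to\infty$.

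Now sum over $\ell$ adjacent quadrilaterals. The integral along each side of the strip equals its starting height times its increment of $B$, plus a function of the increments along that side. The latter functions cancel between opposite sides under $\mathcal D$. What remains is

$$
\ell\,\mathcal D(\Omega)=\mathcal D\big((j_0+a_0-Ua_0)\,UB_\ell\big)-\mathcal D\big((G_\ell-G_0)\,v_\ell\big).
$$

Divide by $\ell$ and let $\ell\to\infty$, as in the point-splitting argument of Ref. [14]. For widely separated factors,

$$
\mathcal D(g\,g'_x)\to\mathcal D(g)\langle g'\rangle+\langle g\rangle\mathcal D(g')+\langle g,m\rangle\langle g',q\rangle+\langle g,q\rangle\langle g',m\rangle .
$$

The terms containing $a$ are differences and drop out. We have $\langle r\rangle=1$ and $\langle v\rangle=\langle m\rangle=0$. Also $\langle j\rangle_\mu=0$ for all $\mu$, so $\langle j,m\rangle=0$. The flip gives $\langle j,q\rangle=\langle m,q\rangle=0$. Therefore

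$$
\mathcal D(\Omega)=\mathcal D(j)-\chi\langle v,q\rangle .
$$

Letting $\Gamma\to\infty$ yields $\langle u,q\rangle=\mathcal D(j)/\chi\ne0$. ∎

### Proof of the theorem

Choose $\Gamma_t=2^i\Gamma_0$ in $[2\log t,4\log t)$, and put $X_t=Y_t^{\Gamma_t}$. Summing Lemma 4 over the intermediate values of $\Gamma$ gives

$$
\|X_t-Y_t^\Gamma\|_p\le Ce^{-\Gamma/400}\sqrt t,\qquad\|X_t\|_p\le C\sqrt t .
$$

By Lemma 6, $X_t/\sqrt t$ converges in law to $X$. By Donsker's theorem, the rescaled initial profile $t^{-1/4}h_{y\sqrt t}(\omega_0)$ converges to a two-sided Brownian motion $\mathsf B(y)$ with variance $\chi|y|$.

These two limits are independent. To see this, multiply a bounded Lipschitz function of $X_t/\sqrt t$ by a bounded continuous functional of the rescaled profile on a compact interval. Averaging the product over translations $|x|\le t^{3/4}$ leaves its mean unchanged. By Eq. (12), the first factor changes by $o(1)$ under these translations. The second has dependence range $O(\sqrt t)$ and obeys the law of large numbers. So the mean factorizes in the limit.

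Lemma 3 with $y=-X_t$ gives, w.o.p.,

$$
J(t)=-h_{-X_t}(\omega_0)+O(t^{0.21}).
$$

Hence $t^{-1/4}J(t)$ converges in law to $-\mathsf B(-X)$, which is distributed as $\sqrt{\chi|X|}\,\xi'$.

For the moments, take $R\ge2$. Outside the exceptional event, $|J|>Rt^{1/4}$ requires either $|X_t|>R\sqrt t$ or $\max_{|x|\le R\sqrt t}|h_x|>Rt^{1/4}/2$. Both have probability $O(R^{-p})$ for every $p$. On the exceptional event, $|J|\le2t$. All moments therefore converge, which proves ii).

For i), put $\Delta(x)=\langle(h_x(\omega_t)-J(t))^2\rangle$. This is the mean square height difference between $(x,t)$ and $(0,0)$. Translation invariance gives

$$
\Delta(x+1)-2\Delta(x)+\Delta(x-1)=2C(x,t).
$$

Lemma 3 with $y=x-X_t$, together with the same moment bounds, shows that $\Delta(\lfloor y\sqrt t\rfloor)/\sqrt t\to\chi\langle|y-X|\rangle$, boundedly on compact sets. Summing by parts twice,

$$
\sum_x\varphi(x/\sqrt t)\,C(x,t)\to\frac\chi2\int\varphi''(y)\,\langle|y-X|\rangle\,dy=\chi\langle\varphi(X)\rangle .\qquad∎
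$$
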